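\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}

\title[Generalized Aztec triangles and Catalan numbers]
{Domino tilings of generalized Aztec triangles and Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Huang and Krattenthaler [arXiv:2305.01774] found a product formula
for the number of domino tilings of generalized Aztec triangles of staircase
shape. It contains a formula conjectured by Di~Francesco, and their proof
depends on computer calculations. We give a short, self-contained proof of the
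general formula. One change of variable turns the determinant that counts the
tilings into a determinant of ballot numbers, and the latter is a multiple of
a Vandermonde determinant.
\end{abstract}

\maketitle

\section{Introduction}

Aztec triangles arose in the study of the twenty-vertex (20V) model, whose
configurations are the orientations of a piece of the triangular lattice with
three arrows entering each vertex. Continuing his work with Guitter~\cite{DG},
Di~Francesco~\cite{DF} showed that a certain family of 20V configurations has
as many elements as the Aztec triangle of size~$n$ has domino tilings. He
conjectured that the common value is
\begin{equation}\label{eq:DF}
2^{n(n-1)/2}\prod_{j=0}^{n-1}\frac{(4j+2)!}{(n+2j+1)!}.
\end{equation}
The first proof, by Koutschan, used the holonomic Ansatz, a method of computer
algebra; it appears in his paper with Krattenthaler and Schlosser~\cite{KKS}.

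Corteel, Huang and Krattenthaler~\cite{CHK} attached a generalized Aztec
triangle to every partition $\mu=(\mu_1,\dots,\mu_n)$ and every
$\ell\in\{2n,2n+1\}$; see Definition~\ref{def:region}. We write $T(\mu,\ell)$
for the number of its domino tilings. Their main result is the following.

\begin{thm}[{\cite[Theorems~1.2 and~4.1]{CHK}}]\label{thm:main}
Let $1\le k\le n$, $\ell\in\{2n,2n+1\}$ and $\mu=(k,k-1,\dots,1,0^{n-k})$. Then
\begin{equation}\label{eq:CHK}
T(\mu,\ell)=
\left.\prod_{j\ge0}\left(\prod_{i=-2k+4j+1}^{-k+2j}(\ell+i)
\prod_{i=k-2j}^{2k-4j-2}(\ell+i)\right)\middle/
\prod_{j=1}^{k-1}(2j+1)^{k-j}\right.,
\end{equation}
where products over empty ranges are equal to~$1$.
\end{thm}

Di~Francesco's region is the one with $k=n$ and $\ell=2n$.

\begin{cor}\label{cor:DF}
The Aztec triangle of size $n$ has exactly \eqref{eq:DF} domino tilings.
\end{cor}

The proof in~\cite{CHK} evaluates a determinant of Delannoy numbers by
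identifying its factors. There are four families of factors, and the last one
requires two double sum identities that are verified by computer. The
one-parameter determinant evaluations of~\cite{KKS} that
extend~\eqref{eq:DF} are deduced from that proof. Byun and Ciucu~\cite{BC}
later obtained the special case in Corollary~\ref{cor:DF} without a computer,
from Ciucu's factorization and complementation theorems for perfect matchings
and his enumeration of tilings of cruciform regions~\cite{Ci}. We know of no
earlier computer-free proof of Theorem~\ref{thm:main}.

The present paper gives such a proof, for both parities of~$\ell$ at once. It
rests on the identity
\begin{equation}\label{eq:key}
C\!\left(\frac{t(1-t^2)}{(1+t^2)^2}\right)=\frac{1+t^2}{1-t},
\end{equation}
where $C$ is the generating function of the Catalan numbers. The matrix whose
determinant is $T(\mu,\ell)$ consists of the \emph{odd} coefficients of $k$
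power series in~$t$. The argument of $C$ in~\eqref{eq:key} is an \emph{odd}
function of~$t$, so it can be taken as the new variable without changing the
determinant. After that, the Vandermonde determinant finishes the calculation.

The ingredients other than this substitution are known. The translation of
tilings into paths is that of~\cite{DF,CHK}. That multiplication and
composition of generating functions act on determinants as triangular
operations is a standard device, used systematically by Gessel and
Xin~\cite{GX} and, for Aztec triangles, in~\cite{DF}. The proof
of~\cite[Theorem~4.2]{CHK} amounts to one such operation, multiplication by
$(1-t^2)^{-1/2}$. The final determinant is of a classical kind;
cf.~\cite[Section~2]{Kr}. We prove everything that we use, except for the
Lindstr\"om--Gessel--Viennot lemma and the Vandermonde determinant.

Section~\ref{sec:prelim} contains the definitions. In
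Section~\ref{sec:paths} we express $T(\mu,\ell)$ as a determinant. In
Section~\ref{sec:product} we restate Theorem~\ref{thm:main} in terms of
factorials and deduce Corollary~\ref{cor:DF}. The determinant is evaluated in
Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} records a by-product
and a question.

\section{Preliminaries}\label{sec:prelim}

We write $[t^r]F$ for the coefficient of $t^r$ in a formal power series $F$,
which is $0$ for $r<0$, and we put $(a)_m=a(a+1)\cdots(a+m-1)$.

\subsection{Generalized Aztec triangles}

Let $Q(d,p)$ be the unit square with lower left corner $(p,p-d)$. We say that
it has \emph{position}~$p$ on \emph{diagonal}~$d$, and we call it even or odd
according to the parity of~$d$. In these coordinates the regions
of~\cite[Section~3.4]{CHK} are described as follows; see
Figure~\ref{fig:regions}.

\begin{defn}\label{def:region}
Let $\mu_1\ge\dots\ge\mu_n\ge0$ be integers and let $\ell=2n+\ep$ with
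$\ep\in\{0,1\}$. Take the squares $Q(d,p)$ with
\[
0\le d\le\ell-1,\qquad 0\le p<\mu_1+\lceil d/2\rceil,
\]
and mark the positions $\mu_j+n-j$, $1\le j\le n$, on the last diagonal. From
this diagonal delete the marked squares if $\ep=0$, and the unmarked squares
if $\ep=1$. What remains is the \emph{generalized Aztec triangle} with final
partition $\mu$ and parameter~$\ell$.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\foreach \dd/\mm in {0/2,1/3,2/3,3/4,4/4}
  {\foreach \pp in {0,...,\mm} {\draw (\pp,\pp-\dd) rectangle ++(1,1);}}
\foreach \pp in {0,2,4} {\draw[fill=lightgray] (\pp,\pp-5) rectangle ++(1,1);}
\begin{scope}[xshift=10cm]
\foreach \dd/\mm in {0/2,1/3,2/3,3/4,4/4,5/5}
  {\foreach \pp in {0,...,\mm} {\draw (\pp,\pp-\dd) rectangle ++(1,1);}}
\foreach \pp in {1,3,5} {\draw[fill=lightgray] (\pp,\pp-6) rectangle ++(1,1);}
\end{scope}
\end{tikzpicture}
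\caption{The regions for $\mu=(3,2,1)$ with $\ell=6$ (left) and $\ell=7$
(right). The last diagonal is shaded.}
\label{fig:regions}
\end{figure}

\subsection{Delannoy paths}

A \emph{Delannoy path} is a lattice path with steps $(1,0)$, $(0,1)$ and
$(1,1)$. We count families of such paths with the
Lindstr\"om--Gessel--Viennot lemma.

\begin{lem}[\cite{Li,GV}]\label{lem:LGV}
Let $u_1,\dots,u_n$ and $v_1,\dots,v_n$ be vertices of a finite acyclic
directed graph. Suppose that every family of $n$ vertex-disjoint paths from
the $u$'s to the $v$'s joins $u_j$ to $v_j$ for all~$j$. Then the number of
these families is the determinant of the matrix whose $(i,j)$-entry is the
number of paths from $u_i$ to~$v_j$.
\end{lem}

\subsection{Catalan numbers}

Let $C(z)=1+z+2z^2+5z^3+\cdots$ be the power series defined by $C=1+zC^2$. The
coefficients of its powers are the \emph{ballot numbers}: for integers $a\ge1$
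and $s\ge0$,
\begin{equation}\label{eq:ballot}
[z^s]\,C(z)^a=\frac{a\,(a+2s-1)!}{s!\,(a+s)!}.
\end{equation}
This classical formula follows by induction from $C^a=C^{a-1}+zC^{a+1}$.
Indeed, both sides satisfy $c(a,s)=c(a-1,s)+c(a+1,s-1)$, $c(a,0)=1$ and
$c(0,s)=0$ for $a,s\ge1$.

\section{Domino tilings and non-intersecting paths}\label{sec:paths}

For completeness we derive the determinant of~\cite[Section~3]{CHK} directly
from Definition~\ref{def:region}.

\begin{prop}\label{prop:paths}
For $\mu=(\mu_1,\dots,\mu_n)$ and $\ell=2n+\ep$ we have
\begin{equation}\label{eq:LGV}
T(\mu,\ell)=\det_{1\le i,j\le n}
\left([t^{\mu_j-j+i}]\,\frac{(1+t)^{n-i+\ep}}{(1-t)^{n-i+1}}\right).
\end{equation}
\end{prop}

\begin{proof}
Put $u_j=(-j,j)$, $v_j=(\mu_j-j,n+\ep)$ and
\[
V=\{(x,m)\in\mathbb Z^2: 1\le m\le n,\ -m\le x<\mu_1\}\cup\{v_1,\dots,v_n\}.
\]
Give the label $(x,m)$ to the odd square $Q(2m-1,x+m)$ and to the even square
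$Q(2m-2,x+m-1)$. Then the odd squares of the region are labelled by
$V\setminus\{v_1,\dots,v_n\}$, and the even ones by
$V\setminus\{u_1,\dots,u_n\}$. The left, upper, lower and right neighbours of
the odd square labelled $(x,m)$ have the labels $(x,m)$, $(x+1,m)$, $(x,m+1)$
and $(x+1,m+1)$. A tiling is therefore a bijection
\[
\pi\colon V\setminus\{v_1,\dots,v_n\}\longrightarrow V\setminus\{u_1,\dots,u_n\}
\]
that fixes each point or moves it by one Delannoy step. Iterating $\pi$ from
$u_1,\dots,u_n$ produces $n$ vertex-disjoint Delannoy paths in~$V$, possibly of
length zero, that end at the $v$'s and have no horizontal step at
height~$n+1$. Since Delannoy steps form no cycles, $\pi$ fixes all other
points. Conversely, each such family of paths defines a bijection~$\pi$.

For $i<i'$, the path from $u_i$ reaches height $i'$ to the right of $u_{i'}$.
Delannoy paths can cross only at lattice points, so it stays to the right of
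the path from $u_{i'}$. As $v_1,\dots,v_n$ are ordered from right to left,
Lemma~\ref{lem:LGV} applies.

A path from $u_i$ to $v_j$ advances $\mu_j-j+i$ units to the right, and it
cannot leave~$V$. It has a run of horizontal steps, possibly empty, at each of
the heights $i,\dots,n$, and it has $n-i+\ep$ steps $(0,1)$ or $(1,1)$. If $t$
records the advance, each run contributes $1/(1-t)$ and each of the other
steps contributes $1+t$. This gives the entries in~\eqref{eq:LGV}.
\end{proof}

\begin{cor}\label{cor:det}
Let $\mu$ and $\ell$ be as in Theorem~\ref{thm:main}, and put $b=\ell-2k+1$.
Then
\begin{equation}\label{eq:small}
T(\mu,\ell)=\det_{0\le i,j\le k-1}\left([t^{2j+1}]\,
\frac{(1-t^2)^{n-k+\ep}}{(1-t)^b}\left(\frac{t(1+t)}{1-t}\right)^{i}\right).
\end{equation}
\end{cor}

\begin{proof}
For $j>k$, the $(i,j)$-entry in~\eqref{eq:LGV} is $0$ if $i<j$ and $1$ if
$i=j$. Hence we may restrict the determinant to $1\le i,j\le k$, where
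$\mu_j=k+1-j$. After replacing $i$ by $k-i$ and $j$ by $k-j$, the entry is
\[
[t^{2j+1-i}]\,\frac{(1+t)^{n-k+\ep+i}}{(1-t)^{n-k+1+i}}.
\]
This is the entry in~\eqref{eq:small}, because $b=(n-k+\ep)+(n-k+1)$.
\end{proof}

\section{Product formulas}\label{sec:product}

For positive integers $k$ and $b$, define
\begin{equation}\label{eq:P}
P_k(b)=2^{\binom k2}\prod_{j=0}^{k-1}\frac{j!}{(2j+1)!}\cdot
\frac{(b+k+j-1)!}{(b+2j-1)!}\cdot\frac{(b+4j+1)!}{(b+k+2j)!}.
\end{equation}
We shall prove Theorem~\ref{thm:main} in the following form.

\begin{thm}\label{thm:fact}
For $\mu$ and $\ell$ as in Theorem~\ref{thm:main}, we have
$T(\mu,\ell)=P_k(\ell-2k+1)$.
\end{thm}

To see that this is the same statement, consider the three fractions
in~\eqref{eq:P} in turn. Since $(2j+1)!/(2^jj!)=1\cdot3\cdots(2j+1)$, the first
one, together with the power of~$2$, gives the denominator of~\eqref{eq:CHK}.
The second one is $(b+2j)_{k-j}$. Separating even and odd~$j$, we get
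\[
\prod_{j=0}^{k-1}(b+2j)_{k-j}
=\prod_{0\le 2j<k}(b+4j)_{k-2j}\prod_{0\le 2j<k-1}(b+4j+2)_{k-2j-1}.
\]
For $2j<k-1$ the third fraction is $1/(b+4j+2)_{k-2j-1}$, which cancels the
last product. For $2j\ge k-1$ it is $(b+k+2j+1)_{2j+1-k}$, and here we replace
$j$ by $k-1-j$. Altogether,
\[
P_k(b)=\left.\prod_{0\le 2j<k}(b+4j)_{k-2j}\,(b+3k-2j-1)_{k-2j-1}\middle/
\prod_{j=1}^{k-1}(2j+1)^{k-j}\right..
\]
For $b=\ell-2k+1$, the two shifted factorials are exactly the two inner
products in~\eqref{eq:CHK}.

\begin{proof}[Proof of Corollary~\ref{cor:DF}, assuming Theorem~\ref{thm:fact}]
Take $k=n$ and $b=1$. The first two fractions in~\eqref{eq:P} cancel, because
$\prod_{j=0}^{n-1}j!\,(n+j)!$ and $\prod_{j=0}^{n-1}(2j)!\,(2j+1)!$ are both
equal to $0!\,1!\cdots(2n-1)!$. What is left is~\eqref{eq:DF}.
\end{proof}

\section{Proof of Theorem \ref{thm:fact}}\label{sec:proof}

By Corollary~\ref{cor:det}, Theorem~\ref{thm:fact} is the case
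$E(t)=(1-t^2)^{n-k+\ep}$ of the next result.

\begin{thm}\label{thm:det}
Let $k$ and $b$ be positive integers, and let $E(t)$ be an even power series
with $E(0)=1$. Then
\begin{equation}\label{eq:det}
\det_{0\le i,j\le k-1}\left([t^{2j+1}]\,
\frac{E(t)}{(1-t)^b}\left(\frac{t(1+t)}{1-t}\right)^{i}\right)=P_k(b).
\end{equation}
\end{thm}

\begin{proof}
Put $F_i(z)=z^iC(z)^{b+2i}$. In Steps~1 and~2 we replace the series
in~\eqref{eq:det} by~$F_i$, and in Step~3 we evaluate the new determinant.

\medskip\noindent
{\sc Step 1:} {\it The substitution.}
Let
\[
y=\frac{t(1-t^2)}{(1+t^2)^2}\qquad\text{and}\qquad g=\frac{1+t^2}{1-t}.
\]
Then
\[
yg^2=\frac{t(1+t)}{1-t}=g-1.
\]
Since $y$ has no constant term, the equation $g=1+yg^2$ has only one power
series solution. Thus $g=C(y)$, which is~\eqref{eq:key}. With
$G(t)=E(t)/(1+t^2)^b$, we obtain
\[
\frac{E(t)}{(1-t)^b}\left(\frac{t(1+t)}{1-t}\right)^{i}
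=G(t)\,g^b\,(yg^2)^i=G(t)\,F_i(y).
\]

\medskip\noindent
{\sc Step 2:} {\it The determinant in \eqref{eq:det} equals
$\det_{0\le i,j\le k-1}\big([z^{2j+1}]F_i(z)\big)$.}
The series $G=1+\cdots$ is even and $y=t+\cdots$ is odd. Hence $Gy^r$ starts
with $t^r$ and contains only powers of $t$ of the same parity as~$r$. It
follows that
\[
[t^{2j+1}]\,G\,F_i(y)
=\sum_{m=0}^{j}\big([z^{2m+1}]F_i\big)\big([t^{2j+1}]\,Gy^{2m+1}\big),
\]
and that the matrix $\big([t^{2j+1}]\,Gy^{2m+1}\big)_{0\le m,j\le k-1}$ is
upper triangular with $1$'s on the diagonal. This proves the claim.

\medskip\noindent
{\sc Step 3:} {\it The Vandermonde determinant.}
By~\eqref{eq:ballot}, for $0\le i\le k-1$ and every integer $r\ge0$ we have
$[z^r]F_i=\varphi(r)\,p_i(r)$, where
\[
\varphi(r)=\frac{(b+2r-1)!}{r!\,(b+k+r-1)!},\qquad
p_i(r)=(b+2i)\,(r-i+1)_i\,(b+r+i+1)_{k-1-i}.
\]
(For $r<i$ both sides vanish.) Each $p_i$ is a polynomial in $r$ of
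degree~$k-1$. Therefore, for all non-negative integers $r_0,\dots,r_{k-1}$,
\[
\det_{0\le i,j\le k-1}\big([z^{r_j}]F_i\big)
=K\prod_{j=0}^{k-1}\varphi(r_j)\prod_{0\le i<j\le k-1}(r_j-r_i),
\]
where $K$ is the determinant of the matrix of coefficients of
$p_0,\dots,p_{k-1}$. For $r_j=j$ the left-hand side is~$1$, because
$F_i=z^i+\cdots$. Dividing the case $r_j=2j+1$ by the case $r_j=j$, we find
\[
\det_{0\le i,j\le k-1}\big([z^{2j+1}]F_i\big)
=2^{\binom k2}\prod_{j=0}^{k-1}\frac{\varphi(2j+1)}{\varphi(j)}=P_k(b).
\qedhere
\]
\end{proof}

For example, for the region on the left of Figure~\ref{fig:regions} we have
$k=3$, $b=1$ and $E=1$. The factorization in Step~2 reads
\[
\begin{pmatrix}1&1&1\\1&5&9\\0&5&25\end{pmatrix}
=\begin{pmatrix}1&5&42\\1&9&90\\0&5&75\end{pmatrix}
\begin{pmatrix}1&-4&9\\0&1&-10\\0&0&1\end{pmatrix},
\]
and the determinant is $P_3(1)=60$.

\begin{rem}
In \cite[Theorem~5.1]{CHK} the evaluation is stated for arbitrary~$n$. The
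determinant there is $\det_{0\le i,j\le k-1}\big(D(k-2i+j,n-j-1)\big)$, where
$D(a,m)=[t^a]\,(1+t)^m/(1-t)^{m+1}$ is the Delannoy number, viewed as a
polynomial in~$m$. For $\ep=0$, this matrix is the transpose of the $k\times k$
block in the proof of Corollary~\ref{cor:det}. So its determinant equals the
right-hand side of~\eqref{eq:CHK}, with $\ell=2n$, for every integer $n\ge k$.
Both are polynomials in~$n$, and hence they agree for all~$n$.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

The determinant in Step~2 has a meaning of its own. The coefficient
$[z^{2j+1}]F_i$ counts the paths from $(0,b-1+2i)$ to $(b+1+4j,0)$ that use the
steps $(1,1)$ and $(1,-1)$ and never go below height~$0$. By
Lemma~\ref{lem:LGV}, the tilings in Theorem~\ref{thm:main} are therefore
equinumerous with the families of $k$ non-intersecting paths of this kind, the
$j$th of which runs from $(0,b-1+2j)$ to $(b+1+4j,0)$, for $0\le j\le k-1$.
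Our proof of this equality is algebraic, and the triangular matrix behind it
has entries of both signs. It would be interesting to have a bijection.

\end{document}
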